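\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Sp}{\mathbf{Sp}}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\title[A short proof of topological noetherianity]{A short proof of topological noetherianity for algebraic representations of infinite rank classical groups}
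\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eggermont and Snowden deduced from Draisma's theorem on polynomial functors that algebraic representations of the infinite general linear, orthogonal and symplectic groups are topologically noetherian. We give a short, self-contained proof, valid in all characteristics. It does not use Draisma's theorem, and reproves that theorem as a special case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\bk$ be an algebraically closed field of any characteristic. We consider the groups
\[
\GL=\bigcup_{n \ge 1} \GL_n(\bk), \qquad \bO=\bigcup_{n \ge 1} \bO_n(\bk), \qquad \Sp=\bigcup_{n \ge 1} \Sp_{2n}(\bk).
\]
Each acts on $\bV=\bigcup_{n \ge 1} \bk^n$ and on its restricted dual $\bV_*=\bigcup_{n \ge 1} (\bk^n)^*$. An {\bf algebraic} representation of one of these groups is a subquotient of a finite direct sum of spaces $\bV^{\otimes m} \otimes \bV_*^{\otimes n}$. For $\bO$ and $\Sp$ the factors $\bV_*$ can be omitted, since $\bV_* \cong \bV$. For $\GL$, the representations obtained without them are called {\bf polynomial}.

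Write $\hat{\bE}$ for the full linear dual of a representation $\bE$. Elements of $\Sym(\bE)$ are functions on $\hat{\bE}$, and their common zero loci are the closed sets of the Zariski topology. A space with an action of a group $\bG$ is {\bf topologically $\bG$-noetherian} if it has no infinite strictly descending chain of $\bG$-stable closed subsets. Draisma \cite{draisma} proved that $\hat{\bE}$ has this property when $\bE$ is a polynomial representation of $\GL$.

\subsection{The main theorem}

We give a new proof of the following extension of Draisma's result, which is the main theorem of \cite{es}.

\begin{theorem}[Eggermont--Snowden] \label{thm:main}
If $\bG$ is one of $\GL$, $\bO$, $\Sp$, then the dual $\hat{\bE}$ of any algebraic representation $\bE$ of $\bG$ is topologically $\bG$-noetherian.
\end{theorem}

The proof uses only two facts about $\GL$: it contains the permutation matrices, and its orbits are irreducible. The ideal of an orbit is therefore a \emph{prime} ideal that is stable under the infinite symmetric group. We show that such primes satisfy a chain condition (Proposition~\ref{prop:main}), by taking a minimal counterexample and performing one step of polynomial division.

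\subsection{Relation to earlier work}

The existing proof of Theorem~\ref{thm:main} has two layers. The first is Draisma's theorem. It is proved in \cite{draisma} by a double induction, which uses a well-founded order on polynomial functors, a shift operation, an embedding into a smaller functor and, in positive characteristic, Hasse derivatives. The second layer, in \cite{es}, transports closed subsets of $\hat{\bE}$ into the dual of a polynomial representation of $\GL \times \GL$, and uses the LU decomposition to show that no information is lost. Danelon's recent extension \cite{danelon} follows the same route. Our argument replaces both layers and needs no representation theory.

We have not found Proposition~\ref{prop:main}, or this way of proving Theorem~\ref{thm:main}, in the literature, but the tools are classical. The proposition is an analog of the Ritt--Raudenbush basis theorem in difference algebra \cite{rr}, and the notion of rank and the division step come from that subject. Minimal bad sequences are due to Nash-Williams \cite{nw}. Studying symmetric ideals through increasing maps and well-quasi-orders goes back to Cohen \cite{cohen}; see also \cite{ah,hs}. Lemma~\ref{lem:dickson} is a familiar form of Dickson's lemma (compare \cite{ss}). The case distinction in our proof, on whether an auxiliary polynomial $h$ vanishes, has a counterpart in \cite{draisma}, where $h$ is a derivative rather than a leading coefficient. The reduction in \S\ref{s:red} is taken from \cite{es}. Everything we use is proved below.

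\subsection{Outline}

We pass to the group $\GL$ in \S\ref{s:red}, establish two elementary lemmas in \S\ref{s:prelim}, and prove the theorem in \S\ref{s:main}. The examples in \S\ref{s:counter} mark the limits of the method and are not needed for the proof.

\section{Reduction to the general linear case} \label{s:red}

\begin{lemma} \label{lem:red}
Theorem~\ref{thm:main} for $\GL$ implies Theorem~\ref{thm:main} for $\bO$ and $\Sp$.
\end{lemma}

\begin{proof}
Let $\bG$ be $\bO$ or $\Sp$. It is defined by a quadratic or alternating form that is non-degenerate on each $\bk^{2n}$. As $\bk$ is algebraically closed, the orthogonal complement of $\bk^{2n-2}$ in $\bk^{2n}$ is a hyperbolic plane. Choosing a hyperbolic basis in each of these planes identifies the standard representation of $\bG$ with $\bV \oplus \bV_*$, carrying the quadratic form $(v,\lambda) \mapsto \lambda(v)$ or the alternating form $((v,\lambda),(v',\lambda')) \mapsto \lambda(v')-\lambda'(v)$. Both forms are $\GL$-invariant, so we get an embedding $\GL \subset \bG$ under which the standard representation restricts to $\bV \oplus \bV_*$. An algebraic representation $\bE$ of $\bG$ thus restricts to an algebraic representation of $\GL$, and every $\bG$-stable closed subset of $\hat{\bE}$ is $\GL$-stable.
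\end{proof}

\section{Preliminaries} \label{s:prelim}

\subsection{Ideals of orbits}

Let $\bN=\{1,2,\ldots\}$. Fix a representation of $\GL$ of the form
\[
\bT=\bigoplus_{s=1}^r \bV^{\otimes m_s} \otimes \bV_*^{\otimes n_s}.
\]
Tensor products of standard basis vectors and dual basis vectors give a basis $x_{s,\alpha}$ of $\bT$, indexed by $1 \le s \le r$ and $\alpha \in \bN^{m_s+n_s}$. Thus $R=\Sym(\bT)$ is the polynomial ring in the variables $x_{s,\alpha}$. Let $\fS \subset \GL$ be the group of permutation matrices. It permutes the basis of $\bV$ and the dual basis of $\bV_*$ in the same way, so $\sigma x_{s,\alpha}=x_{s,\sigma \alpha}$ for $\sigma \in \fS$, where $\sigma$ is applied to each entry of $\alpha$.

\begin{lemma} \label{lem:prime}
For any $z \in \hat{\bT}$, the ideal
\[
\fp(z)=\{ f \in R \mid \text{$f(gz)=0$ for all $g \in \GL$} \}
\]
is prime and $\fS$-stable.
\end{lemma}

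\begin{proof}
The ideal is clearly proper and $\GL$-stable. Suppose $f,f' \notin \fp(z)$. For $n$ large, $g \mapsto f(gz)$ and $g \mapsto f'(gz)$ are non-zero regular functions on $\GL_n(\bk)$. This variety is irreducible, so their product is non-zero. Hence $ff' \notin \fp(z)$.
\end{proof}

\subsection{The rank of a polynomial}

Order the variables $x_{s,\alpha}$ first by $s$ and then lexicographically by $\alpha$. This is a well-order. Let $f \in R$ be non-constant, let $y$ be the largest variable occurring in $f$, and let $a \ge 1$ be the degree of $f$ in $y$. The {\bf rank} of $f$ is the pair $(y,a)$. We compare ranks lexicographically, and give all constants a common rank below every such pair. Ranks are then well-ordered. The {\bf leading decomposition} of $f$ is the expression
\[
f=hy^a+t,
\]
where $h$ involves only variables $<y$, while $t$ involves only variables $\le y$ and has degree $<a$ in $y$. Both $h$ and $t$ have lower rank than $f$.

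\begin{lemma} \label{lem:dickson}
Let $f_1,f_2,\ldots \in R$ be non-constant, and let $(y_n,a_n)$ be the rank of $f_n$. There are an index $i$ and an infinite set $J$ of indices $>i$ such that, for each $j \in J$:
\begin{enumerate}
\item[(a)] $a_i \le a_j$;
\item[(b)] some $\sigma \in \fS$ sends $y_i$ to $y_j$, and sends all other variables of $f_i$ to variables $<y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restricting to an infinite set of indices $n$, we may assume that $y_n=x_{s,\alpha(n)}$ with $s$ fixed. Put $d=m_s+n_s$ and $\alpha_0(n)=0$. Any infinite sequence of non-negative integers has an infinite weakly increasing subsequence. By restricting finitely many more times, we may therefore assume that $a_n$ is weakly increasing and that, for all $0 \le p,q \le d$, the difference $\alpha_p(n)-\alpha_q(n)$ has constant sign (positive, zero or negative) and weakly increasing absolute value. Let $i$ be the first remaining index and $J$ the set of the others. Then (a) holds.

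Let $j \in J$. The assignment $\alpha_p(i) \mapsto \alpha_p(j)$, for $0 \le p \le d$, is well defined and strictly increasing, fixes $0$, and does not decrease distances. It therefore extends to a strictly increasing map $\pi$ from $\bN \cup \{0\}$ to itself. The map $x_{s',\beta} \mapsto x_{s',\pi\beta}$ on the set of all variables is strictly increasing and sends $y_i$ to $y_j$. For (b), take any $\sigma \in \fS$ that agrees with $\pi$ on the finitely many elements of $\bN$ appearing in the variables of $f_i$.
\end{proof}

\section{The general linear case} \label{s:main}

Consider infinite sequences $(f_n,\fp_n)_{n \ge 1}$, where $f_n \in R$ and $\fp_n$ is an $\fS$-stable prime ideal of $R$. Call such a sequence {\bf bad} if
\[
f_n \notin \fp_n \quad \text{for all $n$}, \qquad \text{and} \qquad f_m \in \fp_n \quad \text{for all $m<n$}.
\]
An infinite subsequence of a bad sequence is again bad.

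\begin{proposition} \label{prop:main}
There is no bad sequence.
\end{proposition}

We first explain why this gives the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:red} we may take $\bG=\GL$. Write $\bE=\bT'/\bT''$ for subrepresentations $\bT'' \subset \bT' \subset \bT$, with $\bT$ as in \S\ref{s:prelim}. Suppose that $Z_1 \supsetneq Z_2 \supsetneq \cdots$ are $\GL$-stable closed subsets of $\hat{\bE}$. Choose $w_n \in Z_n \setminus Z_{n+1}$, and choose $F_n \in \Sym(\bE)$ that vanishes on $Z_{n+1}$ but not at $w_n$. Lift $F_n$ to $f_n \in \Sym(\bT') \subset R$. Regard $w_n$ as a linear functional on $\bT'$, and extend it to $z_n \in \hat{\bT}$. Then
\[
f_m(gz_n)=F_m(gw_n) \qquad \text{for all $m,n$ and all $g \in \GL$.}
\]
This is non-zero when $m=n$ and $g=1$. It is zero when $m<n$, because then $gw_n \in Z_n \subset Z_{m+1}$. By Lemma~\ref{lem:prime}, $(f_n,\fp(z_n))_{n \ge 1}$ is a bad sequence, contradicting Proposition~\ref{prop:main}.
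\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose that a bad sequence exists. For $n=1,2,\ldots$ in turn, choose $(f_n,\fp_n)$ so that $(f_1,\fp_1),\ldots,(f_n,\fp_n)$ is the beginning of some bad sequence, with $f_n$ of the least possible rank. The resulting sequence is bad, since each condition for badness involves at most two terms. By construction it is minimal, in the following sense:
\begin{itemize}
\item[$(\ast)$] if a bad sequence agrees with ours in its first $n-1$ terms, then its $n$th polynomial does not have lower rank than $f_n$.
\end{itemize}
Each $f_n$ is non-constant, as it lies in $\fp_{n+1}$ but not in $\fp_n$. Let
\[
f_n=h_n y_n^{a_n}+t_n
\]
be its leading decomposition, and take $i$ and $J$ as in Lemma~\ref{lem:dickson}.

\medskip
\emph{Case 1: $h_i \in \fp_j$ for all $j \in J$.} For $j \in J$ we also have $f_i \in \fp_j$, and hence $t_i \in \fp_j$. Since $f_i \notin \fp_i$, at least one of $h_i$ and $t_i$ lies outside $\fp_i$; call it $f'$. Replace $f_i$ by $f'$, and delete the terms whose index is greater than $i$ and not in $J$. The new sequence is bad, and $f'$ has lower rank than $f_i$. This contradicts $(\ast)$.

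\medskip
\emph{Case 2: $h_i \notin \fp_j$ for some $j \in J$.} Take $\sigma$ as in Lemma~\ref{lem:dickson}(b), so that $\sigma f_i=(\sigma h_i) y_j^{a_i}+\sigma t_i$ is the leading decomposition of $\sigma f_i$. Since $a_i \le a_j$, we can cancel leading terms by setting
\[
f' = (\sigma h_i) f_j - h_j y_j^{a_j-a_i} (\sigma f_i) = (\sigma h_i) t_j - h_j y_j^{a_j-a_i} (\sigma t_i).
\]
The last expression involves only variables $\le y_j$ and has degree $<a_j$ in $y_j$. Thus $f'$ has lower rank than $f_j$.

For $n \ge j$, the ideal $\fp_n$ contains $f_i$ and is $\fS$-stable, so it contains $\sigma f_i$. Therefore
\[
f' \equiv (\sigma h_i) f_j \pmod{\fp_n} \qquad \text{for all $n \ge j$.}
\]
For $n>j$ this gives $f' \in \fp_n$. For $n=j$, we have $f_j \notin \fp_j$, and $\sigma h_i \notin \fp_j$ by $\fS$-stability; as $\fp_j$ is prime, it follows that $f' \notin \fp_j$. Replacing $f_j$ by $f'$ thus gives a bad sequence, which again contradicts $(\ast)$.
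\end{proof}

\section{Some counterexamples} \label{s:counter}

Primality entered the proof of Proposition~\ref{prop:main} only in the last step, but it cannot be weakened to the condition of being radical. The standard example of cycles shows this (compare \cite[Example~3.8]{hs}). Take $\bT=\bV^{\otimes 2}$, so that $R=\bk[x_{p,q} \mid p,q \in \bN]$. For $n \ge 2$, let $z_n \in \hat{\bT}$ be the adjacency matrix of the directed cycle $1 \to 2 \to \cdots \to n \to 1$, let $\fa_n$ be the ideal of the $\fS$-orbit of $z_n$, and let $f_n=x_{1,2} x_{2,3} \cdots x_{n,1}$. Each $\fa_n$ is radical and $\fS$-stable, and $f_n \notin \fa_n$. A directed cycle contains no shorter one, so $f_m \in \fa_n$ for $2 \le m<n$. In particular $\hat{\bT}$ is not topologically $\fS$-noetherian. The group $\GL$ rules out such examples because its orbits are irreducible.

The argument also gives no information about non-radical ideals. This is unavoidable for a proof that works in all characteristics: Ganapathy \cite{ganapathy} has shown that in positive characteristic the $\GL$-stable ideals of $\Sym(\bE)$ can fail the ascending chain condition, even when $\bE$ is polynomial.

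\end{document}
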